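\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf A short unified proof of the asymptotic stability of nonlinear waves for the radiating gas model on the half line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the large-time behavior of Hamer's hyperbolic-elliptic model on the half line, when the boundary value $u_-$ lies below the far field value $u_+$. Ji, Zhang and Zhu (arXiv:2107.04176) proved the stability of the rarefaction wave, the stationary solution and their superposition, using a singular phase plane analysis and three separate energy arguments. We prove the three theorems at once, for every smooth flux with $f''>0$. The rarefaction wave is smoothed by a one-sided convolution, the stationary solution is trapped between two explicit curves, and stability follows from two differential inequalities. We also prove local existence, and we treat in-flow data that are not compatible at the corner.
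\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the radiating gas model
\begin{equation}\label{sys}
\begin{cases}
u_t+f(u)_x+q_x=0,\\
-q_{xx}+q+u_x=0,
\end{cases}
\qquad x\in\R_+=(0,\infty),\quad t>0,
\end{equation}
under the boundary conditions
\begin{equation}\label{bc}
u(0,t)=u_-,\qquad\text{and in addition}\quad q(0,t)=0\quad\text{if } u_->0,
\end{equation}
and the initial condition
\begin{equation}\label{ic}
u(x,0)=u_0(x),\qquad u_0(0)=u_-,\qquad u_0(+\infty)=u_+ .
\end{equation}
Here $f$ is smooth, $f(0)=f'(0)=0$, $f''>0$, and $u_-<u_+$. One speaks of \emph{in-flow} if $u_->0$ and of \emph{out-flow} if $u_-<0$.

The model goes back to Hamer \cite{Hamer}. On the whole line, Kawashima and Nishibata \cite{KN} studied its shock waves, and Kawashima and Tanaka \cite{KT} its rarefaction waves; Phan and Stefanov \cite{PS} recently treated a viscous variant. On the half line, the work of Liu, Matsumura and Nishihara \cite{LMN} on viscous conservation laws leads to five cases:
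\begin{gather*}
(1)\ u_-<u_+<0,\qquad (2)\ u_-<u_+=0,\qquad (3)\ u_-<0<u_+,\\
(4)\ 0=u_-<u_+,\qquad (5)\ 0<u_-<u_+ .
\end{gather*}
Ruan and Zhu \cite{RZ} settled case (4) for \eqref{sys}. Ji, Zhang and Zhu \cite{JZZ} settled the other four, writing out the proofs for $f=u^2/2$. Zhang and Zhu \cite{ZZ1,ZZ2} then considered the half plane, taking the stationary solution from \cite{JZZ} and smoothing the rarefaction wave in the same way.

All five asymptotic states have one description. Let
\[
u_*:=\text{the point of $[u_-,u_+]$ nearest to $0$}.
\]
A stationary solution joins $u_-$ to $u_*$, and the rarefaction wave
\[
u^R(x,t)=
\begin{cases}
u_*,& x\le f'(u_*)t,\\
(f')^{-1}(x/t),& f'(u_*)t\le x\le f'(u_+)t,\\
u_+,& x\ge f'(u_+)t,
\end{cases}
\]
joins $u_*$ to $u_+$. Either wave may be constant. We prove the stability of this pattern directly. The proof is simpler than that of \cite{JZZ} for three reasons.

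\begin{itemize}
\item We convolve $u^R$ with a fixed kernel supported in $[0,1]$. The result satisfies the boundary conditions exactly, and one pointwise bound controls both the smoothing error and the interaction of the waves. The viscous Burgers equation, its Hopf--Cole estimates and the boundary correctors are not needed.

\item One pair of barriers produces the stationary solution, whether it is degenerate ($u_*=0$) or not. The barriers are so close that the equation itself bounds the higher derivatives. This replaces the expansions and the case distinction in \cite[Section 2.2]{JZZ}.

\item The derivative of the perturbation solves a damped transport equation. It gives the $H^2$ bound and the decay together. In the in-flow case the boundary value of $u_x$ is an explicit average of $u_x$, so the energy estimates for time derivatives in \cite[Section 3]{JZZ} disappear.
\end{itemize}

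Several ingredients are borrowed. The energy method around a monotone wave, with errors measured in $L^1$, is that of \cite{MN,LMN}, and the approximate heat flux is chosen as in \cite{KT,JZZ}. The cancellation of the heat flux in the out-flow $H^1$ estimate is from \cite[Lemma 4.4]{JZZ}. Barrier curves, including our upper one, also occur in \cite{JZZ}; our use of them is the antifunnel argument of \cite{HW}. The damped equation for $u_x$ is familiar on the whole line \cite{KN,LT,LMNPZ}. Formula \eqref{r} is a free transport representation of the kind used by Brenier \cite{Brenier}. The Poincar\'e-type inequality in Lemma \ref{lemN} is a standard device \cite{NK}, applied to this model in \cite{ZZ1}.

Section \ref{sec2} constructs the waves and states the theorems. Section \ref{sec3} contains the stability proof. Section \ref{sec4} supplies two points not worked out in \cite{JZZ}: local existence, and in-flow data that are incompatible at the corner.

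\medskip
\noindent\textbf{Notations.} The norms of $L^\gamma(\R_+)$ and $H^k(\R_+)$ are $|\cdot|_\gamma$ and $\|\cdot\|_k$. The norm and inner product of $L^2(\R_+)$ are $\|\cdot\|$ and $\ip\cdot\cdot$. We often use $|v|_\infty^2\le2\|v\|\|v_x\|$. Put
\[
\delta=u_+-u_-,\qquad a=f'(u_-).
\]
We fix an arbitrary $M\ge1$ and assume that $\delta\le1$ and $u_-\in[-M,0]\cup[1/M,M]$. The positive constants $C,c$ depend only on $f$ and $M$. In particular they are uniform as $u_-\uparrow0$, and $a\ge c$ in the in-flow case.

\section{Preliminaries and Main Theorems}\label{sec2}

\subsection{The Smooth Rarefaction Wave and Its Properties}

Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Since $u^R=u_*+\int_{u_*}^{u_+}\mathbf 1_{\{x>f'(\xi)t\}}\dd\xi$, its convolution with $\chi'$ in $x$ is
\begin{equation}\label{r}
r(x,t):=(\chi'*u^R)(x,t)=u_*+\int_{u_*}^{u_+}\chi\big(x-f'(\xi)t\big)\dd\xi .
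\end{equation}
This function is smooth up to $t=0$. Set
\[
m(x,t)=u^R(x,t)-u^R(x-1,t),\qquad \theta(t)=\min\{u_+-u_*,\,1/t\},
\]
and note that
\begin{equation}\label{theta}
\theta\le\delta\le1,\qquad \int_0^\infty\theta^{7/6}\dd t=7(u_+-u_*)^{1/6}.
\end{equation}

\begin{lem}\label{lemr}
For $t>0$ the following hold.
\begin{itemize}
\item[\rm(i)] $r_x\ge0$, $u_*\le r\le u_+$, and $r-u_*$ vanishes at $x=0$ with all its derivatives.
\item[\rm(ii)] $0\le m\le C\theta$, $|m|_1\le u_+-u_*$, and $|r-u^R|+|\partial_x^kr|\le Cm$ for $1\le k\le4$. Moreover, $|r-\xi|\le m$ if $\xi\in[u_*,u_+]$ and $0\le x-f'(\xi)t\le1$.
\item[\rm(iii)] $|r_{xx}|_1+\|r_{xx}\|_2\le C\theta$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume $u_*<u_+$. Then $u_*\ge0$, so $f'(\xi)\ge0$ in \eqref{r}, and (i) follows.

The bounds on $m$ hold because $0\le u^R_x\le C/t$ and $\int_\R u^R_x\dd x=u_+-u_*$. The interval $[u^R(x-1,t),u^R(x,t)]$ has length $m$. It contains $r(x,t)$ and every $\xi$ described in (ii). Only those $\xi$ contribute to the derivatives of \eqref{r}, which proves (ii).

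The function $u^R_x$ equals $1/(tf''(u^R))$ in the fan and $0$ outside, so its total variation is at most $C/t$. Hence $|\partial_x^kr|_1=|\chi^{(k-1)}*u^R_{xx}|_1\le C/t$ for $k=2,3,4$. Together with (ii), this bounds these derivatives by $C\theta$ in $L^1$ and in $L^\infty$, and so in $L^2$.
\end{proof}

\subsection{The Stationary Solution and Its Properties}

The stationary problem is
\begin{equation}\label{stat}
f(\bar u)'+\bar q'=0,\qquad -\bar q''+\bar q+\bar u'=0,\qquad \bar u(0)=u_-,\qquad (\bar u,\bar q)(+\infty)=(u_*,0).
\end{equation}
If $u_-\ge0$, then $u_*=u_-$ and we take $(\bar u,\bar q)=(u_-,0)$. The bounds \eqref{ubar} below are then trivial.

\begin{lem}\label{lemstat}
If $u_-<0$, then \eqref{stat} has exactly one solution with $\bar u'>0$. It satisfies
\begin{equation}\label{ubar}
|\bar u''|+|\bar u'''|\le C\bar u',\qquad
\bar u'\le|\bar q|\le C\min\Big\{\delta,\frac1{(1+x)^2}\Big\},\qquad
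0\le u_*-\bar u\le\frac C{1+x}.
\end{equation}
\end{lem}

\begin{proof}
Let $g=f-f(u_*)$. Since $u_*\le0$, on $[u_-,u_*)$ we have $f'<0$ and
\begin{equation}\label{g}
c(u_*-u)^2\le g(u)\le|f'(u)|(u_*-u)\le Cf'(u)^2 .
\end{equation}
The equations in \eqref{stat} amount to $\bar q=-g(\bar u)$ and
\begin{equation}\label{ode2}
f'(\bar u)\bar u''+f''(\bar u)\bar u'^2+\bar u'=g(\bar u).
\end{equation}
With $\bar u'=P(\bar u)>0$, this becomes
\begin{equation}\label{ode1}
|f'|P'=1+f''P-\frac gP\qquad\text{on }[u_-,u_*).
\end{equation}
By \eqref{g} we can fix $K=K(f,M)$ with $f''g<(K-1)f'^2$. Consider the strip
\begin{equation}\label{strip}
P_-:=\frac g{1+Kf'^2}\le P\le g .
\end{equation}
On its upper edge \eqref{ode1} gives $P'>0>g'$. On its lower edge it gives $|f'|P'=f''P_--Kf'^2<-f'^2$, that is, $P'<f'$. On the other hand $P_-'\ge f'$, because $1/(1+Kf'^2)$ is increasing and at most $1$. So no solution leaves the strip as $u$ decreases.

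Take $u_n\uparrow u_*$ and solve \eqref{ode1} on $[u_-,u_n]$ with $P_n(u_n)=g(u_n)$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a solution $P$ on $[u_-,u_*)$ that lies in the strip. Since $0<P\le C(u_*-u)$, the solution of $\bar u'=P(\bar u)$, $\bar u(0)=u_-$, exists for all $x\ge0$ and increases to $u_*$.

In the strip, the right side of \eqref{ode1} is $O(f'^2)$. Hence $|\bar u''|=|PP'|\le C|f'(\bar u)|\bar u'$. Differentiating \eqref{ode2} gives
\[
f'\bar u'''=f'\bar u'-(1+3f''\bar u')\bar u''-f'''\bar u'^3 .
\]
Each term on the right is $O(|f'|\bar u')$, so $|\bar u'''|\le C\bar u'$. Next, $s=g(\bar u)=|\bar q|$ satisfies $\bar u'\le s\le C\delta$ and $s'=-|f'|P\le-cs^{3/2}$, by \eqref{g} and \eqref{strip}. Thus $s\le C(1+x)^{-2}$. Finally $u_*-\bar u\le C\sqrt s$, and \eqref{ubar} is proved.

For uniqueness, regard $V=\bar q'=|f'|P>0$ as a function of $u$. It solves $V'=1-g|f'|/V$. As $V'\le1$, it has a limit at $u_*$, and the limit is $0$ because $\bar q$ is bounded. The right side increases with $V$, so the distance between two solutions is nondecreasing in $u$. It tends to $0$ at $u_*$, and therefore vanishes.
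\end{proof}

\subsection{Auxiliary Lemmas}

In all five cases our approximate solution is
\begin{equation}\label{UQ}
U=\bar u+r-u_*,\qquad Q=\bar q-r_x .
\end{equation}
It satisfies \eqref{bc}, $U_x\ge0$, and
\begin{equation}\label{eqU}
U_t+f(U)_x+Q_x=E-r_{xx},\qquad -Q_{xx}+Q+U_x=r_{xxx},
\end{equation}
where
\[
E=\big(f'(U)-f'(\bar u)\big)\bar u'+\int_{u_*}^{u_+}\big(f'(U)-f'(\xi)\big)\chi'\big(x-f'(\xi)t\big)\dd\xi .
\]

\begin{lem}\label{lemE}
We have $E(0,t)=0$, $\|E\|_2\le C\theta$ and $|E|_1\le C\theta^{7/8}$.
\end{lem}

\begin{proof}
At $x=0$ we have $U=\bar u$, and the integral vanishes. Put $\omega=(1+x)^{-1}$ and use Lemma \ref{lemr}(ii) and \eqref{ubar}. The factor $f'(U)-f'(\bar u)$ and its first two $x$-derivatives are $O(r-u_*+m)$. The integral extends over a set of length at most $m$, on which $f'(U)-f'(\xi)$ and its first two $x$-derivatives are $O(\omega+m)$. Therefore
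\[
|\partial_x^kE|\le C\big((r-u_*)\omega^2+m\omega+m^2\big),\qquad k=0,1,2 .
\]
Since $r-u_*\le C\theta x$ and $m\le C\theta$, the right side is at most $C\theta(\omega+m)$, which gives the $H^2$ bound. For the $L^1$ bound use $r-u_*\le\min\{1,C\theta x\}\le C(\theta x)^{7/8}$, together with $|m\omega|_1\le|m|_8|\omega|_{8/7}\le C\theta^{7/8}$ and $|m^2|_1\le C\theta$.
\end{proof}

The next two lemmas are classical linear facts. Let $G(x)=\frac12e^{-|x|}$, and let $\phi^e$ denote the even extension of $\phi$.

\begin{lem}\label{lemell}
If $z\in H^2$ and $z-z_{xx}=\phi$, then
\[
z=G*\phi^e-z_x(0)e^{-x},\qquad z(0)+z_x(0)=\int_0^\infty e^{-x}\phi\dd x,
\]
and $\|z\|_{k+2}\le C(\|\phi\|_k+|z_x(0)|)$ for $k=0,1$.
\end{lem}

\begin{proof}
The function $G*\phi^e$ solves the same equation and has derivative zero at $0$. The only homogeneous solutions in $L^2$ are the multiples of $e^{-x}$. This gives the first formula, and the rest follows from it.
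\end{proof}

Evaluating the first equation of \eqref{sys} at $x=0$, and then applying Lemma \ref{lemell}, we find that solutions with $u(0,t)=u_-$ satisfy
\begin{equation}\label{trace}
q_x(0,t)=-au_x(0,t),\qquad q(0,t)=au_x(0,t)-\int_0^\infty e^{-x}u_x\dd x .
\end{equation}

\begin{lem}\label{lemtr}
Let $b$ and $b_x$ be bounded and continuous on $[0,\infty)\times[0,T]$, with $b(0,t)=a$. Let $p_0\in H^1$ and $h\in L^2(0,T;H^1)$. If $a>0$, let also $\mu\in H^1(0,T)$ with $\mu(0)=p_0(0)$. Then the problem
\[
p_t+bp_x=h,\qquad p(\cdot,0)=p_0,\qquad p(0,t)=\mu(t)\ \text{ if }a>0,
\]
has a unique solution in $L^\infty(0,T;H^1)$. It is obtained by integration along characteristics and belongs to $C([0,T];H^1)$. In time-integrated form, it satisfies
\begin{align}
\ddt\|p\|^2&\le ap(0,t)^2+|b_x|_\infty\|p\|^2+2\ip hp,\label{T0}\\
\ddt\|p_x\|^2&\le B+|b_x|_\infty\|p_x\|^2+2\ip{h_x}{p_x},\label{T1}
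\end{align}
where $B=0$ if $a\le0$, and $B=(h(0,t)-\mu')^2/a$ if $a>0$.
\end{lem}

\begin{proof}
Multiplication by $p$ gives \eqref{T0}, even for $h\in L^2(0,T;L^2)$, and hence uniqueness.

For existence, take first smooth data with bounded support. The flow of $\dot x=b$ is $C^1$. A backward characteristic ends on $t=0$ or, only if $a>0$, on $x=0$. Integrating $h$ along it defines a continuous solution, which is $C^1$ except across the characteristic from the origin. Along characteristics, $p_x$ has derivative $h_x-b_xp_x$, and the length element grows at the rate $b_x$. Hence
\[
\ddt\|p_x\|^2=ap_x(0,t)^2-\int_0^\infty b_xp_x^2\dd x+2\ip{h_x}{p_x}.
\]
If $a>0$, the equation gives $ap_x(0,t)=h(0,t)-\mu'$. This proves \eqref{T1}. General data are limits of smooth compatible data. By linearity, \eqref{T0}, \eqref{T1} and Gronwall's inequality, the corresponding solutions converge in $C([0,T];H^1)$.
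\end{proof}

\subsection{Main Theorems}

By \eqref{trace}, the in-flow condition $q(0,t)=0$ at time $t=0$ reads
\begin{equation}\label{comp}
au_0'(0)=\int_0^\infty e^{-x}u_0'(x)\dd x .
\end{equation}

\begin{thm}[Cases (1)--(5)]\label{main}
There is $\varepsilon_0=\varepsilon_0(f,M)>0$ with the following property. Suppose that $u_0(0)=u_-$, that
\begin{equation}\label{small}
\|u_0-\bar u-(u_+-u_*)\|_2+\delta\le\varepsilon_0,
\end{equation}
and that \eqref{comp} holds if $u_->0$. Then \eqref{sys}--\eqref{ic} has a unique global solution with
\begin{equation}\label{class}
\begin{gathered}
u-U\in C([0,\infty);H^2)\cap C^1([0,\infty);H^1),\qquad (u-U)_x\in L^2(0,\infty;H^1),\\
q-Q\in C([0,\infty);H^3)\cap L^2(0,\infty;H^3).
\end{gathered}
\end{equation}
As $t\to\infty$,
\begin{equation}\label{limit}
\begin{aligned}
&\sup_{x>0}\big|\partial_x^k(u-\bar u-u^R+u_*)\big|\to0,&&k=0,1,\\
&\sup_{x>0}\big|\partial_x^k(q-\bar q+u^R_x)\big|\to0,&&k=0,1,2,
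\end{aligned}
\end{equation}
where $u^R$ is differentiated away from the two edges of the fan.
\end{thm}

The three main theorems of \cite{JZZ} are the following instances.
\begin{center}
\begin{tabular}{llll}
In \cite{JZZ}&Case&Function in \eqref{small}&Limit of $(u,q)$\\ \hline
Theorem 2.13&$0<u_-<u_+$&$u_0-u_+$&$(u^R,-u^R_x)$\\
Theorem 2.14&$u_-<u_+\le0$&$u_0-\bar u$&$(\bar u,\bar q)$\\
Theorem 2.15&$u_-<0<u_+$&$u_0-\bar u-u_+$&$(\bar u+u^R,\bar q-u^R_x)$
\end{tabular}
\end{center}

\begin{remark}
Our statement differs from the printed ones in two respects, and both changes are forced.

First, \cite{JZZ} writes \eqref{class} with $u^R$ in place of $r$. This cannot be meant literally, since $u^R_x$ has jumps and $q$ is continuous. Theorems 3.1 and 5.1 of that paper use a smooth approximation, and Remark \ref{remsm} shows that it may be substituted for ours.

Second, \eqref{comp} is not listed in \cite{JZZ}, but every in-flow solution in the class \eqref{class} satisfies it. The next theorem shows that global existence and convergence hold without it.
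\end{remark}

\begin{thm}[Case (5) without compatibility]\label{main2}
Let $u_->0$ and $u_0(0)=u_-$, and assume \eqref{small} with $\varepsilon_0(f,M)$ small enough. Then \eqref{sys}--\eqref{ic} has a unique global solution with
\[
u-U\in L^\infty(0,\infty;H^1\cap W^{1,\infty}),\qquad q-Q\in L^\infty(0,\infty;H^2),
\]
and \eqref{limit} holds with essential suprema.
\end{thm}

\section{Asymptotics to the Nonlinear Waves}\label{sec3}

\subsection{Reformulation of the Problem}

Write $w=u-U$, $z=q-Q$, $p=w_x$ and $w_0=w(\cdot,0)$. By \eqref{eqU},
\begin{align}
w_t+\big(f(u)-f(U)\big)_x+z_x&=r_{xx}-E,\label{w}\\
z_{xx}&=z+p+r_{xxx}.\label{z}
\end{align}
From \eqref{bc}, and from \eqref{w} at $x=0$, we get
\begin{equation}\label{bw}
w(0,t)=0,\qquad z_x(0,t)=-ap(0,t),\qquad z(0,t)=0\ \text{ if }a>0 .
\end{equation}
Differentiate \eqref{w} and insert \eqref{z}. The terms $r_{xxx}$ cancel, leaving the damped transport equation
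\begin{equation}\label{p}
p_t+f'(u)p_x+p+z=N,
\end{equation}
where
\[
N=-E_x-f''(u)(p+2U_x)p-\big(f''(u)-f''(U)\big)U_x^2-\big(f'(u)-f'(U)\big)U_{xx}.
\]
We work in the space
\[
X(0,T)=\big\{(w,z):\ w\in C([0,T];H^2)\cap C^1([0,T];H^1),\ z\in C([0,T];H^3)\big\}.
\]
Theorem \ref{main} follows from two propositions. The first is proved in Section \ref{sec41}.

\begin{prop}[Local existence]\label{local}
Let $u_0(0)=u_-$, $w_0\in H^2$ and $|u_0|_\infty+\|u_0'\|_1\le A$, and assume \eqref{comp} if $a>0$. Then \eqref{sys}--\eqref{ic} has a solution with $(w,z)\in X(0,T_0)$, where $T_0=T_0(A,f,M)>0$. For every $T$ there is at most one solution in $X(0,T)$.
\end{prop}

\begin{prop}[A priori estimates]\label{apriori}
There is $\varepsilon=\varepsilon(f,M)\in(0,1)$ such that every solution $(w,z)\in X(0,T)$ with
\begin{equation}\label{ass}
\|w(t)\|_1+|p(t)|_\infty+\delta^{1/4}\le\varepsilon\qquad(0\le t\le T)
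\end{equation}
satisfies, for $0\le t\le T$,
\begin{equation}\label{est}
\|w(t)\|_2^2+\|z(t)\|_3^2+\int_0^t\big(\|w_x\|_1^2+\|z\|_3^2\big)\dd\tau\le C\big(\|w_0\|_2^2+(u_+-u_*)^{1/6}\big).
\end{equation}
\end{prop}

\subsection{\emph{A priori} Estimates}

In this subsection we assume \eqref{ass} with $\varepsilon$ small. The constants do not depend on $\varepsilon$. Lemma \ref{lemtr} applies to \eqref{p} with $b=f'(u)$ and $h=N-p-z$, and $|b_x|_\infty\le C\varepsilon$. If $a>0$, then $U_x(0,t)=0$, so by \eqref{trace} the boundary value is the $C^1$ function
\begin{equation}\label{mu}
\mu(t)=p(0,t)=\frac1a\int_0^\infty e^{-x}u_x\dd x=\frac1a\int_0^\infty e^{-x}(u-u_-)\dd x .
\end{equation}
The dissipation will be measured by
\[
D(t)=\|p(t)\|^2+|a|\,p(0,t)^2 .
\]

\begin{lem}\label{lemN}
For $k=0,1$ we have $\|N\|_k\le C\varepsilon\|p\|_k+C\theta$. Also $|N(0,t)|\le C(|p(0,t)|+\theta)$.
\end{lem}

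\begin{proof}
For $j=1,2,3$ we have $|\partial_x^jU|\le C(\bar u'+\theta)\le C\varepsilon$. The product rule and the mean value theorem give
\[
|\partial_x^k(N+E_x)|\le C\varepsilon\sum_{j\le k}|\partial_x^jp|+C(\bar u'+\theta)|w|,\qquad k=0,1 .
\]
Since $w(0,t)=0$, we have $w^2\le x\|p\|^2$. By \eqref{ubar},
\[
\|\bar u'w\|^2\le C\delta^{1/2}\|p\|^2\int_0^\infty\frac{x\dd x}{(1+x)^3}\le C\varepsilon^2\|p\|^2 .
\]
It remains to use $\|w\|\le1$ and $|E_x|_\infty+\|E_x\|_1\le C\theta$.
\end{proof}

\begin{lem}\label{lemH1}
For $0\le t\le T$,
\begin{equation}\label{H1}
\|w(t)\|_1^2+\int_0^tD\dd\tau\le C\big(\|w_0\|_1^2+(u_+-u_*)^{1/6}\big).
\end{equation}
\end{lem}

\begin{proof}
Let $F=f(u)-f(U)-f'(U)w\ge0$. The function $\int_U^u(f(s)-f(U))\dd s$ vanishes at $x=0$ and at infinity, and its $x$-derivative is $(f(u)-f(U))p+U_xF$. Multiplying \eqref{w} by $2w$ and integrating by parts therefore gives
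\begin{equation}\label{L2}
\ddt\|w\|^2+2\int_0^\infty U_xF\dd x-2\ip zp=2\ip{r_{xx}-E}w .
\end{equation}
By Lemmas \ref{lemr} and \ref{lemE}, the right side is at most $C\theta^{7/8}|w|_\infty\le C\theta^{7/8}(\varepsilon\|p\|)^{1/2}$. Since $U_x\ge0$, Young's inequality yields
\begin{equation}\label{A}
\ddt\|w\|^2-2\ip zp\le C\varepsilon\|p\|^2+C\theta^{7/6}.
\end{equation}
From \eqref{T0} and Lemma \ref{lemN},
\begin{equation}\label{B}
\ddt\|p\|^2+2\|p\|^2+2\ip zp-ap(0,t)^2\le\big(\tfrac14+C\varepsilon\big)\|p\|^2+C\theta^2 .
\end{equation}

We claim that, for some constant $\Lambda\in[0,C]$,
\begin{equation}\label{C}
(a+|a|)\,p(0,t)^2+2\Lambda\ip zp\le\tfrac12\|p\|^2+C\theta^2 .
\end{equation}
If $a\le0$, take $\Lambda=0$. If $a>0$, then \eqref{bw} and \eqref{z} give, for $\Lambda$ large,
\[
2ap(0,t)^2=\frac2a\,z_x(0,t)^2\le\frac4a\|z_x\|\,\|z+p+r_{xxx}\|\le\tfrac12\|p\|^2+\Lambda\|z\|_1^2+C\theta^2 .
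\]
Multiplying \eqref{z} by $2z$ and using $z(0,t)=0$ gives
\[
2\ip zp=-2\|z\|_1^2-2\ip z{r_{xxx}}\le-\|z\|_1^2+C\theta^2,
\]
and \eqref{C} follows.

Now add \eqref{B}, \eqref{C} and $1+\Lambda$ times \eqref{A}. The terms $\ip zp$ cancel, and for small $\varepsilon$ we obtain
\[
\ddt\big((1+\Lambda)\|w\|^2+\|p\|^2\big)+D\le C\theta^{7/6}.
\]
Integrate, and use \eqref{theta}.
\end{proof}

\begin{lem}\label{lemH2}
For $0\le t\le T$,
\begin{equation}\label{damp}
\ddt\|p\|_1^2+\|p\|_1^2\le C(D+\theta^2),\qquad \|z\|_3\le C(\|p\|_1+\theta).
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lemell}, \eqref{z} and \eqref{bw},
\[
\|z\|_{k+2}\le C\big(\|p\|_k+|ap(0,t)|+\theta\big),\qquad k=0,1 .
\]
This gives the second inequality, and also $\|z\|_2^2\le C(D+\theta^2)$. Adding \eqref{T0} and \eqref{T1} and using Lemma \ref{lemN}, we get
\[
\ddt\|p\|_1^2+2\|p\|_1^2\le D+B+C\varepsilon\|p\|_1^2+C(\|z\|_1+\theta)\|p\|_1 .
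\]
So it suffices to show that $B\le C(D+\theta^2)$ when $a>0$. In that case $|h(0,t)|\le C(|p(0,t)|+\theta)$ by Lemma \ref{lemN}. By \eqref{mu} and \eqref{sys},
\[
|a\mu'|=\Big|\int_0^\infty e^{-x}\big(f'(u)(p+r_x)+z_x-r_{xx}\big)\dd x\Big|\le C(\|p\|+\|z_x\|+\theta).
\]
Since $a\ge c$, the bound on $B$ follows.
\end{proof}

Integrating \eqref{damp} and adding \eqref{H1} proves Proposition \ref{apriori}.

\subsection{Asymptotic Behavior toward the Nonlinear Waves}

\begin{proof}[Proof of Theorem \ref{main}]
Since $U(\cdot,0)=\bar u+(u_+-u_*)\chi$, hypothesis \eqref{small} gives $\|w_0\|_2\le C\varepsilon_0$. As long as \eqref{ass} holds, \eqref{est} bounds its left side by $C\varepsilon_0^{1/12}$. Choose $\varepsilon_0$ so that this is less than $\varepsilon/2$. By continuity, \eqref{ass} and \eqref{est} hold on the whole interval of existence. Thus $|u|_\infty+\|u_x\|_1$ stays bounded. If $a>0$, then \eqref{trace} shows that $u(t)$ satisfies \eqref{comp} at each time. Proposition \ref{local} therefore continues the solution for all time, and \eqref{est} gives \eqref{class}.

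The function $D+\theta^2$ is integrable on $(0,\infty)$, so \eqref{damp} implies
\[
\|p(t)\|_1^2\le e^{-t}\|w_0\|_2^2+C\int_0^te^{\tau-t}(D+\theta^2)\dd\tau\to0 .
\]
Hence $\|z(t)\|_3\to0$ and $|w(t)|_\infty^2\le2\|w\|\|p\|\to0$. It follows that $w,w_x,z,z_x,z_{xx}$ tend to zero uniformly. Finally, Lemma \ref{lemr}(ii) and the formula for $u^R$ give $|\partial_x^k(r-u^R)|\le C/t$ for $0\le k\le3$ and $t\ge1$, away from the edges of the fan. This proves \eqref{limit}.
\end{proof}

\begin{remark}\label{remsm}
This remark serves only to compare statements. For $f=u^2/2$, the smoothing in \cite{JZZ} is the solution $\tilde u$ of the viscous Burgers equation with Riemann data $(u_-,u_+)$ if $u_->0$, and $(-u_+,u_+)$ if $u_*=0$. In the first case it is modified by a corrector that decays exponentially in $x$ and $t$.

Consider $y=\tilde u-r$, on $\R$ in the first case and on $\R_+$ in the second, where $y(0,t)=0$. Since $|r_t+rr_x|\le Cm^2$, the computation \eqref{L2} gives
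\[
\ddt\|y\|^2+2\|y_x\|^2\le C\theta|y|_\infty\le\|y_x\|^2+C\theta^{4/3}(1+\|y\|^2).
\]
So $y_x\in L^2(1,\infty;L^2)$. It is known that $\|\partial_x^k\tilde u(t)\|=O(t^{-3/4})$ for $k=2,3,4$ and $t\ge1$ \cite{HN,KT}. With Lemma \ref{lemr}(iii) this gives $y_x\in L^2(1,\infty;H^3)$. Thus \eqref{class} also holds with $\tilde u$ in place of $r$, away from the time $t=0$ at which $\tilde u$ is singular.
\end{remark}

\section{Local Existence and Incompatible In-flow Data}\label{sec4}

By \eqref{sys}, the derivative $v=u_x$ satisfies
\begin{equation}\label{v}
v_t+f'(u)v_x=-f''(u)v^2-v-q .
\end{equation}
Both proofs in this section use this equation.

\subsection{Local Existence and Uniqueness}\label{sec41}

\begin{proof}[Proof of Proposition \ref{local}]
Modify $f$ outside $[-A-1,A+1]$ so that it has compact support. Let $\mathcal K$ be the set of continuous functions $v$ on $[0,\infty)\times[0,T_0]$ with
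\[
v(\cdot,0)=u_0',\qquad\|v(t)\|_1\le A+1,\qquad\|v(t)-v(s)\|\le L|t-s| .
\]
This set is nonempty and convex. Its elements are uniformly bounded and uniformly H\"older continuous, and the constraints pass to limits. So it is compact for locally uniform convergence. For $v\in\mathcal K$ define
\[
u=u_-+\int_0^xv\dd y,\qquad q=-G*v^e+av(0,t)e^{-x}.
\]
Then $q_{xx}=q+v$ and $q_x(0,t)=-av(0,t)$. Let $\hat v$ be the solution from Lemma \ref{lemtr} with $b=f'(u)$, initial value $u_0'$, and $h$ equal to the right side of \eqref{v}. If $a>0$, take $\mu=a^{-1}\int_0^\infty e^{-x}v\dd x$. Then $|\mu'|\le L/a$, and $\mu(0)=u_0'(0)$ by \eqref{comp}.

We have $|b|_\infty+|b_x|_\infty+\|h\|_1\le C_A$, with $C_A$ independent of $L$ and $T_0$. After enlarging $C_A$, Lemma \ref{lemtr} and the equation for $\hat v$ give
\[
\|\hat v(t)\|_1^2\le e^{C_AT_0}\big(A^2+C_A(1+L^2)T_0\big),\qquad\|\hat v_t\|\le C_A(1+\|\hat v\|_1).
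\]
Take $L=C_A(A+2)$, and then $T_0$ small. Then $\hat v\in\mathcal K$. If $v_n\to v$ in $\mathcal K$, the corresponding $b_n,h_n,\mu_n$ converge locally uniformly. Every limit point of $\hat v_n$ then solves the limiting linear problem, and so equals $\hat v$. Hence $v\mapsto\hat v$ is continuous. By the Schauder--Tychonoff theorem, a continuous self-map of a nonempty compact convex set in a locally convex space has a fixed point. Let $v=\hat v$ be one. Then $v\in C([0,T_0];H^1)$ and $q\in C([0,T_0];H^3)$.

The function $u_t+f(u)_x+q_x$ vanishes at $x=0$, and its $x$-derivative vanishes by \eqref{v}. So \eqref{sys} holds, and $u_t=-f'(u)v-q_x$ is bounded in $H^1$ in terms of $A$. In particular $u$ is continuous in time for the supremum norm, and the same formula shows that $u_t\in C([0,T_0];H^1)$. Thus $(w,z)\in X(0,T_0)$. After decreasing $T_0$ we have $|u-u_0|\le1$, so the modification of $f$ plays no role. If $a>0$, then $q(0,t)=0$ by \eqref{trace} and the choice of $\mu$.

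For uniqueness, let $(U,Q)$ now stand for a second solution and $(w,z)$ for the difference. Then \eqref{w}--\eqref{p} and \eqref{L2} hold with $E$ and the derivatives of $r$ deleted. From \eqref{L2},
\begin{equation}\label{diff}
\ddt\|w\|^2-2\ip zp\le C'\|w\|^2,
\end{equation}
where $C'$ depends only on $f$ and on bounds for $|u|$, $|U|$ and $|U_x|$. If $a>0$, then $-\ip zp=\|z\|_1^2\ge0$, and Gronwall's inequality gives $w=0$. If $a\le0$, note that $\|N\|\le C''\|w\|_1$, because $u_x$ and $U_x$ are bounded in $H^1$. Adding \eqref{T0} to \eqref{diff} cancels $\ip zp$ and bounds $\ddt\|w\|_1^2$ by a multiple of $\|w\|_1^2$. Again $w=0$. In both cases \eqref{w} gives $z_x=0$, so $z=0$.
\end{proof}

\subsection{In-flow Data without the Compatibility Condition}

\begin{proof}[Proof of Theorem \ref{main2}]
Consider first an in-flow solution in $X(0,T)$ that satisfies \eqref{ass}. By \eqref{z} and $z(0,t)=0$, we have $z=-G'*(w+r_{xx})^e$. Since $G''$ is a finite measure and $q=z-r_x$,
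\begin{equation}\label{qinf}
|q|_\infty+|q_x|_\infty\le C(|w|_\infty+\theta).
\end{equation}
Along characteristics, \eqref{v} reads $\dot v+(1+f''(u)v)v=-q$, and $1+f''(u)v\ge\frac12$ for small $\varepsilon$. On the boundary $v=-q_x/a$. Therefore
\begin{equation}\label{vinf}
|u_x(t)|_\infty\le e^{-t/2}|u_0'|_\infty+C\sup_{0\le s\le t}e^{(s-t)/4}\big(|w(s)|_\infty+\theta(s)\big).
\end{equation}

Now let $u_0$ be as in the theorem. For large $n$, define $u_0^n=u_0+c_nxe^{-nx}$ by
\[
\big(a-(n+1)^{-2}\big)c_n=\int_0^\infty e^{-x}u_0'\dd x-au_0'(0).
\]
Then $u_0^n$ satisfies \eqref{comp}, and $|c_n|\le C\varepsilon_0$. Hence $\|u_0^n-u_0\|_1\to0$ and $\|w_0^n\|_1+|(u_0^n)'|_\infty\le C\varepsilon_0$. Let $u^n$ be the corresponding solution. As long as \eqref{ass} holds, \eqref{H1} and \eqref{vinf} bound its left side by $C\varepsilon_0^{1/12}$, and \eqref{est} bounds $\|w^n\|_2$ by a constant depending on $n$. So for small $\varepsilon_0$ each $u^n$ is global, and satisfies \eqref{H1}, \eqref{qinf} and \eqref{vinf} uniformly in $n$.

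By \eqref{diff}, the sequence $w^n$ converges in $C([0,T];L^2)$ for every $T$. It converges uniformly too, being bounded in $H^1$. The formula for $z$ shows that $z^n$ converges in $C([0,T];H^1)$ and is bounded in $H^2$. The limit is a solution in the stated class. It is unique because \eqref{diff} remains valid in that class. It satisfies $w_x\in L^2(0,\infty;L^2)$, \eqref{qinf}, and \eqref{vinf} with $C\varepsilon_0$ in place of $|u_0'|_\infty$.

The function $t\mapsto|w(t)|_\infty$ is Lipschitz, because $w_t$ is bounded. Its fourth power is at most $4\|w\|^2\|w_x\|^2$, which is integrable. Hence $|w(t)|_\infty\to0$. By \eqref{qinf} and \eqref{vinf}, the functions $q$, $q_x$, $u_x$ and $q_{xx}=q+u_x$ tend to zero in $L^\infty$. So do $r-u^R$ and the first three derivatives of $u^R$. This proves \eqref{limit}.
\end{proof}

\end{document}
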